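\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\inte}{int}

\title{Twists along Montesinos twins with two knotted spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gay and Hartman showed that the twists along Montesinos twins containing an unknotted sphere generate a subgroup $\M_0$ of order at most two in the smooth mapping class group of $S^4$. We study what happens when both spheres are knotted. For an arbitrary $2$--knot $S$ we show that, modulo $\M_0$, all twists along twins containing $S$ and all barbell diffeomorphisms with $S$ as a cuff are governed by the third homology of the knot group and the centralizer of a meridian. In particular, modulo $\M_0$ a barbell does not depend on its bar. A twin or barbell gives an element of $\M_0$ as soon as one of its spheres is a connected sum of spun, twist-spun and Cappell--Shaneson knots, whatever the other sphere may be. We do not decide whether every twin twist lies in $\M_0$.
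\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ denotes $\pi_0(\Diff^+(S^4))$. This group is abelian, because any two classes have representatives supported in disjoint balls, and we write it additively. Every $2$--knot $S \subset S^4$ is a source of elements of $\Gamma$. Surgery on $S$ glues $S^1\times B^3$ to the knot exterior $E_S$, producing a closed $4$--manifold $M_S$ with a distinguished circle $C=S^1\times\{0\}$. If we carry $C$ around a loop of embedded circles in $M_S$, the ambient isotopy ends at a diffeomorphism supported in $E_S$, and hence at a diffeomorphism of $S^4$. The two constructions we recall next are both of this kind.

\begin{definition}\label{D:Twin}
A \emph{Montesinos twin} is a pair $W=(R,S)$ of embedded oriented $2$--spheres in $S^4$ meeting transversely in exactly two points~\cite{Montesinos}. A regular neighborhood $\nu W$ has boundary $S^1_l\times S^1_R\times S^1_S$, where the last two circles are meridians and $S^1_l$ is null-homologous in the complement of $W$. The \emph{twist} $\tau_W\in\Gamma$ is supported in a collar of this $3$--torus, across which it makes one full turn in the $S^1_l$ direction~\cite{Gay}. Let $\M$ be the subgroup generated by all such twists, and $\M_0$ the subgroup generated by those for which $R$ or $S$ is unknotted.
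\end{definition}

\begin{definition}\label{D:Barbell}
Let $b_1,b_2$ be disjoint balls inside $B^3$ and let $P=B^3\setminus\inte(b_1\cup b_2)$. Then $P\times I$ is the complement of two thickened arcs in the ball $B^3\times I$. Sweeping the first arc once around a $2$--sphere linking the second gives a diffeomorphism of $P\times I$ fixing the boundary. A \emph{barbell} in $S^4$ consists of disjoint $2$--spheres $S_1,S_2$, its \emph{cuffs}, and an arc $\gamma$ joining them, its \emph{bar}. Its regular neighborhood is a copy of $P\times I$, so it determines a class $\beta(S_1,S_2,\gamma)\in\Gamma$, well defined up to sign. This construction is due to Budney and Gabai~\cite{BudneyGabai}.
\end{definition}

When $S$ is unknotted, the classes coming from loops of circles in $M_S=S^1\times S^3$ are exactly the elements of $\M_0$, and this group has order at most two~\cite[Corollary~7 and Theorem~4]{GayHartman}. Kosanovi\'c~\cite{Graspers} showed that $\M_0$ contains every barbell with an unknotted cuff and is generated by Watanabe's theta class; see~\cite{GabaiHartman} for further descriptions of this generator. Gabai, Gay and Hartman~\cite{GGH} have announced that it is nontrivial, and Kang, Park and Taniguchi~\cite{KPT} have proved that $\M_0\neq\Gamma$.

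These upper bounds all require an unknotted sphere, since they rest on an analysis of circles in $S^1\times S^3$. Gay and Hartman ask what can be said about $\M$, and Kosanovi\'c points out that it is unclear whether a barbell with knotted cuffs lies in $\M_0$. For knotted $S$ there are many more loops of circles to account for: their classification involves the integral group ring of the knot group and the whole module $\pi_2(M_S)$. We show that, modulo $\M_0$, the group ring contributes nothing and $\pi_2(M_S)$ contributes only through its coinvariants. What is left can be read off from the knot group and the class of a Seifert hypersurface.

For a connected complex $Y$ with fundamental group $G$ there is a natural exact sequence~\cite{Brown}
\begin{equation}\label{E:Hopf}
H_3(Y)\longrightarrow H_3(G)\longrightarrow \pi_2(Y)_G\longrightarrow H_2(Y),
\end{equation}
where $\pi_2(Y)_G$ is the quotient of $\pi_2(Y)$ by all elements $gv-v$. The manifold $M_S$ has the homology of $S^1\times S^3$, with $H_3(M_S)$ generated by a closed-up Seifert hypersurface.

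\begin{definition}\label{D:Groups}
Let $S$ be a $2$--knot with group $G=\pi_1(E_S)=\pi_1(M_S)$. Let $x=[C]$ be the meridian, $Z\subset G$ its centralizer, and $\sigma\in H_3(G)$ the class of a closed-up Seifert hypersurface. Set
\[
A(S)=H_3(G)/\langle\sigma\rangle,\qquad B(S)=H_1(Z)/\langle x\rangle .
\]
By~\eqref{E:Hopf} we have $A(S)\cong\pi_2(M_S)_G$, so an oriented $2$--sphere $S'$ disjoint from $S$ has a class $[S']\in A(S)$. For a twin $(R,S)$ the circle $S^1_l$ commutes with the meridian $S^1_S$, so it has a class $[l]\in B(S)$.
\end{definition}

Our main result applies to every $2$--knot.

\begin{theorem}\label{T:Main}
For every $2$--knot $S$ there are homomorphisms
\[
\Phi_S\colon A(S)\to\Gamma/\M_0,\qquad \Psi_S\colon B(S)\to\coker\Phi_S
\]
with the following properties.
\begin{enumerate}
\item For every sphere $S'$ disjoint from $S$ and every bar $\gamma$, the class of $\beta(S,S',\gamma)$ in $\Gamma/\M_0$ is $\pm\Phi_S[S']$.
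\item For every twin $W=(R,S)$, the class of $\tau_W$ in $\coker\Phi_S$ is $\pm\Psi_S[l]$.
\end{enumerate}
\end{theorem}

For barbells this gives criteria which are purely homotopy theoretic.

\begin{corollary}\label{C:Barbells}
A barbell gives an element of $\M_0$, whatever its bar, in each of the following cases:
\begin{enumerate}
\item one cuff is a fibered knot whose closed fiber has $\pi_2=0$;
\item the group of one cuff has $H_3=0$, for instance because it has an aspherical presentation;
\item the cuffs form a split link, or one bounds a punctured connected sum of copies of $S^1\times S^2$ disjoint from the other.
\end{enumerate}
\end{corollary}

For the standard families of $2$--knots we can deal with the centralizer as well. We count spun knots as $0$--twist-spun knots.

\begin{theorem}\label{T:Examples}
Suppose that one of the two spheres of a twin or barbell is a connected sum of knots, each of which is twist-spun, is a Cappell--Shaneson knot, or has infinite cyclic group. Then the associated element of $\Gamma$ lies in $\M_0$. In particular, all of these twists and barbells together represent at most one nontrivial class.
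\end{theorem}

Nothing is assumed here about the second sphere or about how the two are linked. These results fall short of determining $\M$: we do not know whether $\Phi_S$ and $\Psi_S$ always vanish, and we have no example in which they do not. We also prove no new class to be nontrivial.

The description of twists and barbells by loops of circles comes from~\cite{Gay,BudneyGabai,GayHartman,Graspers}, and the bilinear behavior of barbells in their cuffs is studied in~\cite{BudneyGabai,Liu}. The new ingredients are Propositions~\ref{P:Graspers} and~\ref{P:Invariance}. The second, which is responsible for the appearance of $H_3$, comes from the fact that any $2$--knot tubed to an oppositely oriented parallel copy of itself is unknotted.

\section{The proof modulo two relations}

We begin with a general way of producing elements of $\Gamma$. Let $Q\subset S^4$ be a compact submanifold of codimension zero, and let $X=Q\cup H$ be obtained by gluing a compact $4$--manifold $H$ to $Q$ along part or all of the boundary. Consider a loop of embeddings of $H$ in $X$, based at the inclusion and constant near $H\cap\partial X$. It extends to an isotopy of $X$ fixed near $\partial X$. The last stage of this isotopy restricts to a diffeomorphism of $Q$ fixing the boundary, which we extend to $S^4$ by the identity. We say that the resulting class in $\Gamma$ is obtained by \emph{pushing} $H$ along the loop. Pushing is a homomorphism on the fundamental group of the space of embeddings.

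We will repeatedly use one elementary fact. If a circle action on the boundary of a region $N\subset S^4$ extends over $N$, then the twist along $\partial N$ defined by this action is trivial in $\Gamma$, since it can be undone by rotating $N$.

\begin{lemma}\label{L:H}
Pushing $S^1\times B^3$ in $M_S$ defines a homomorphism
\[
\HH_S\colon\pi_1(\Emb(S^1,M_S),C)\to\Gamma,
\]
which vanishes on the loop that rotates $C$ along itself.
\end{lemma}

\begin{proof}
The thickenings of a circle form a space homotopy equivalent to the space of maps $S^1\to SO(3)$. Its two components are distinguished by a spin structure on $M_S$, so every loop of circles lifts to a loop of thickened circles. Two lifts differ by a rotation of $B^3$, because $\pi_2(SO(3))=0$. A rotation of either factor of $S^1\times B^3$ pushes to a twist along $\partial E_S=S^1\times S^2$, by a circle action which extends over $D^2\times S^2$. Such a twist is trivial.
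\end{proof}

Let $\M(S)$ be the image of $\HH_S$. As recalled above, $\M(S)=\M_0$ when $S$ is unknotted. The next lemma is proved for unknotted $S$ in~\cite[Lemma~6]{GayHartman}, and the same argument works in general; compare~\cite[Theorem~B]{Graspers}.

\begin{lemma}\label{L:Twin}
For every twin $W=(R,S)$ there is a loop of circles $\alpha$ in $M_S$ with $\tau_W=\pm\HH_S(\alpha)$, in which a point of $C$ travels once around $S^1_l$.
\end{lemma}

\begin{proof}
We may assume that the annulus $R\cap E_S$ has boundary $S^1\times\{p,-p\}\subset S^1\times\partial B^3$. Adding $S^1\times[-p,p]$ closes it up to an embedded torus $T\supset C$ in $M_S$. The normal bundle of $T$ is trivial because $H_2(M_S)=0$. Choose a tubular neighborhood $\nu T$ containing $S^1\times B^3$ in its interior. Undoing the surgery turns $\nu T$ into $\nu W$, and $S^1_R$ bounds a normal disk of $T$. Thus $\nu T\cong S^1_l\times D^2\times S^1_S$.

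Rotate the first factor once, damping the rotation near $\partial\nu T$. This isotopy of $M_S$ carries $S^1\times B^3$ around a loop $\alpha$, and it ends at a twist along $\partial\nu T$ in the $S^1_l$ direction.
\end{proof}

Loops of arcs and of circles in $4$--manifolds are classified by work of Dax~\cite{Dax}. We use the following consequences; see~\cite{Gabai,KosanovicTeichner} for (a), and~\cite{KosanovicDax} and~\cite[Section~2]{Graspers} for (b). A \emph{grasper} is a loop of circles which pushes a finger of $C$ out along an arc, sweeps it once around a meridian $2$--sphere of $C$, and brings it back. We write $LX$ for the free loop space of $X$.

\begin{theorem}\label{T:Dax}
Let $X$ be a compact connected oriented $4$--manifold.
\begin{enumerate}
\item[(a)] Let $a\subset X$ be a properly embedded arc. Sending a loop of embedded arcs with fixed ends to the sphere it sweeps out gives a surjection $\pi_1(\Emb_\partial(I,X),a)\to\pi_2(X)$. It is an isomorphism if $X$ is simply connected.
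\item[(b)] Let $C\subset X$ be an embedded circle. The map $\pi_1(\Emb(S^1,X),C)\to\pi_1(LX,C)$ is surjective, and its kernel is generated by graspers.
\end{enumerate}
\end{theorem}

Evaluating at a point of $C$ gives an exact sequence
\begin{equation}\label{E:Loops}
\pi_2(M_S)\xrightarrow{\ \iota\ }\pi_1(LM_S,C)\longrightarrow Z\longrightarrow 1 .
\end{equation}

Most of our loops will move only a short piece of $C$. By a \emph{thick arc} attached to $Q\subset S^4$ we mean a $3$--handle $h=B^3\times I$, glued along $\partial B^3\times I\subset\partial Q$. Since $X=Q\cup h$ is spin and $\pi_2(SO(3))=0$, homotopy classes of loops of $h$ in $X$ are the same as those of its core arc. Let $S$ be the attaching sphere, pushed just outside $Q$ so that its tubular neighborhood meets $Q$ in $\partial B^3\times I$. Then
\[
X=Q\cup h\subset M_S,
\]
with $h$ a segment of $S^1\times B^3$. A loop of $h$ which sweeps out $w\in\pi_2(X)$ is therefore also a loop of circles $\alpha$ in $M_S$. Pushing $h$ gives $\HH_S(\alpha)$, and the class of $\alpha$ in $\pi_1(LM_S,C)$ is $\iota(w)$. Here we write $w$ also for its image in $\pi_2(M_S)$.

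In particular $\beta(S,S',\gamma)=\pm\HH_S(\alpha)$, where $\alpha$ has class $\iota(w)$ and $w$ is the sphere $S'$, based using $\gamma$. A meridian sphere of $C$ is a parallel copy of $S$, so a grasper is exactly such a loop in which $S'$ is parallel to $S$.

The two relations we need are the following.

\begin{proposition}\label{P:Graspers}
For every $2$--knot $S$, the homomorphism $\HH_S$ takes graspers into $\M_0$.
\end{proposition}

By Theorem~\ref{T:Dax}(b), it follows that $\HH_S$ induces a homomorphism
\[
\overline{\HH}_S\colon\pi_1(LM_S,C)\to\Gamma/\M_0 .
\]
Let $\varphi_S=\overline{\HH}_S\circ\iota$.

\begin{proposition}\label{P:Invariance}
For every $2$--knot $S$ and all $g\in G$ and $v\in\pi_2(M_S)$, we have $\varphi_S(gv)=\varphi_S(v)$.
\end{proposition}

For $g\in Z$ this would follow from the commutativity of $\Gamma$. The point is that it holds for all $g$.

\begin{proof}[Proof of Theorem~\ref{T:Main}]
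By Proposition~\ref{P:Invariance}, $\varphi_S$ factors through $\pi_2(M_S)_G\cong A(S)$. This defines $\Phi_S$, and (1) follows from the description of barbells above.

By~\eqref{E:Loops}, $\overline{\HH}_S$ then induces a homomorphism from $Z$ to the abelian group $\coker\Phi_S$. The rotation of $C$ along itself maps to $x\in Z$, so this homomorphism kills $x$ by Lemma~\ref{L:H}. It therefore factors through $B(S)$. This defines $\Psi_S$, and (2) follows from Lemma~\ref{L:Twin}.
\end{proof}

Note that, by construction, $\M(S)\subset\M_0$ if and only if $\Phi_S$ and $\Psi_S$ both vanish.

\begin{proof}[Proof of Corollary~\ref{C:Barbells}]
By Lemma~\ref{L:Symmetry} below, it does not matter which cuff is listed first. In case (1) we have $\pi_2(M_S)=0$, and in case (2) we have $H_3(G)=0$, so in both cases $A(S)=0$. In case (3), the cuff $S'$ is null-homologous in a subspace $Y\subset E_S$ with free, possibly trivial, fundamental group. By~\eqref{E:Hopf} it vanishes in the coinvariants of $\pi_2(Y)$, so $[S']=0$ in $A(S)$. Now apply Theorem~\ref{T:Main}(1).
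\end{proof}

\section{Establishing the two relations}

Both proofs involve two thick arcs at once, so we first explain how to separate their motions.

\begin{lemma}\label{L:Split}
Let $X=Q\cup h_1\cup h_2$, where $h_1$ and $h_2$ are disjoint thick arcs. Every loop $\ell$ of the pair $(h_1,h_2)$ is homotopic to a product $\ell_1\ell_2$, where $\ell_i$ moves only $h_i$ and stays in $Q\cup h_i$. If $X$ is a $4$--ball, we may take $\ell_2$ to be constant.
\end{lemma}

\begin{proof}
Forgetting $h_1$ gives a loop of $h_2$ in $X$. The track of its core is $2$--dimensional, so it can be perturbed to miss the $1$--dimensional core of $h_1$. This gives $\ell_2$. If $X$ is a ball, the loop of $h_2$ is null-homotopic by Theorem~\ref{T:Dax}(a), and we take $\ell_2$ constant. In either case $\ell\ell_2^{-1}$ becomes null-homotopic when we forget $h_1$. Forgetting $h_1$ is a fibration, so this loop is homotopic to one that moves only $h_1$.
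\end{proof}

This recovers a symmetry of barbells from~\cite{BudneyGabai}, in the form we need.

\begin{lemma}\label{L:Symmetry}
The classes $\beta(S_1,S_2,\gamma)$ and $\beta(S_2,S_1,\gamma)$ generate the same subgroup of $\Gamma$. In particular, a barbell with an unknotted cuff gives an element of $\M_0$.
\end{lemma}

\begin{proof}
Let $Q=P\times I$ be the neighborhood of the barbell and $h_i=b_i\times I$, so that $X$ is a ball and $Q\cup h_1\cong S^2\times D^2$. By Lemma~\ref{L:Split} and Theorem~\ref{T:Dax}(a), the group of loops of the pair is generated by the sweep of $h_1$ around $h_2$. By symmetry it is also generated by the sweep of $h_2$ around $h_1$. This proves the first statement. If $S_1$ is unknotted, then $\beta(S_1,S_2,\gamma)\in\M(S_1)=\M_0$.
\end{proof}

\begin{lemma}\label{L:Bar}
If $\beta(S_1,S_2,\gamma)\in\M_0$ for one bar $\gamma$, then the same is true for every bar joining $S_1$ to $S_2$.
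\end{lemma}

\begin{proof}
Homotopic arcs in a $4$--manifold are isotopic, and the group of the link $S_1\cup S_2$ is normally generated by meridians. So it is enough to treat a bar $\gamma'$ obtained by passing a small piece of $\gamma$ once through a cuff. By Lemma~\ref{L:Symmetry} we may assume that this cuff is $S_2$.

Hold the bar still and move the cuff instead. In local coordinates, $S_2$ is the plane $\{(u_1,u_2,0,0)\}$ and $\gamma$ is the line $\{(0,0,u_3,1)\}$, and we push the plane across the point $(0,0,0,1)$ inside the hyperplane $u_3=0$. Let $U$ be a small sphere about this point in the hyperplane, and let $\epsilon$ be the segment of the $u_4$--axis from $S_2$ to $U$. The new cuff is $S_2\#U$, tubed along $\epsilon$. Thus $(S_1,S_2,\gamma')$ is isotopic to $(S_1,S_2\#U,\gamma)$. The sphere $U$ is unknotted in $S^4$.

Let $Q$ be a regular neighborhood of $S_1\cup\gamma\cup S_2\cup\epsilon\cup U$, and attach a thick arc $h$ along a push-off of $S_1$. The manifold $X=Q\cup h$ is simply connected, with $\pi_2(X)$ generated by $[S_2]$ and $[U]$. Choose a bar $\gamma''$ in $Q$ from $S_1$ to $U$. The three barbells
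\[
(S_1,S_2,\gamma),\qquad (S_1,U,\gamma''),\qquad (S_1,S_2\#U,\gamma)
\]
lie in $Q$. Up to sign, their classes are obtained by pushing $h$ along loops in $X$ which sweep out $[S_2]$, $[U]$ and $[S_2]\pm[U]$ respectively. By Theorem~\ref{T:Dax}(a), a loop in $X$ is determined by the class it sweeps out. Hence
\[
\beta(S_1,S_2,\gamma')=\pm\beta(S_1,S_2,\gamma)\pm\beta(S_1,U,\gamma''),
\]
and the last term is in $\M_0$ by Lemma~\ref{L:Symmetry}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Graspers}]
The image of a grasper is $\pm\beta(S,S',\gamma)$, with $S'$ a parallel copy of $S$. By Lemma~\ref{L:Bar} we are free to choose the bar. In $M_S$ the sphere $S'$ is a meridian sphere of $C$, and we take a short bar running almost radially from $C$ to $S'$. The corresponding loop is supported in a $4$--ball meeting $C$ in a single arc, so it is null-homotopic by Theorem~\ref{T:Dax}(a).
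\end{proof}

For the second relation we push one thick arc attached along an unknotted sphere. We then compute the result a second time, by regarding this arc as a cable of two thinner arcs attached along copies of $S$.

\begin{proof}[Proof of Proposition~\ref{P:Invariance}]
Let $S_1$ and $S_2$ be two parallel copies of $S$, bounding an embedded $S^2\times[0,1]$. We prove the statement for $S_2$. Remove an open $3$--ball from the interior of this product. The result is a copy of $P$ in $S^4$, with $\partial b_i=S_i$ and with $\partial B^3$ an unknotted sphere $U$. Thicken it to $P\times I\subset S^4$, and let $V$ be the complement of a slightly larger open regular neighborhood. Let $Q\subset S^4$ be the union of $V$, $P\times I$, and a $1$--handle joining $V$ to the face $U\times I$. Attaching the thick arcs $h_i=b_i\times I$ gives
\[
X=Q\cup h_1\cup h_2=V\,\natural\,(B^3\times I)\simeq V .
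\]
As usual we push $S_i$ just outside $Q$, into the gap between $P\times I$ and $V$. Then $X_i=Q\cup h_i$ is contained in $M_i=M_{S_i}$. Let $j_i\colon V\to M_i$ be the inclusion. Fix a basepoint in $V$, and join it to an end of each $h_i$ by a path through the $1$--handle and $P\times I$. We claim that
\begin{equation}\label{E:Cable}
\varphi_{S_1}(j_{1*}w)+\varphi_{S_2}(j_{2*}w)=0\qquad\text{for all }w\in\pi_2(V).
\end{equation}

To see this, let $b\subset\inte B^3$ be a ball containing $b_1\cup b_2$ in its interior, and set $h=b\times I$. By Theorem~\ref{T:Dax}(a) there is a loop of $h$ in $X$ which sweeps out $w$. Let $f\in\Gamma$ be obtained by pushing $h$ along it. The complement of $h$ in $X$ is contained in $Q$, and the attaching sphere $\partial b$ is parallel in $P$ to $U$, so it is unknotted. Hence $f\in\M_0$.

The same ambient isotopy carries the pair $(h_1,h_2)$ around a loop $\ell$, so $f$ is also obtained by pushing this pair along $\ell$. Write $\ell\simeq\ell_1\ell_2$ as in Lemma~\ref{L:Split}, and let $w_i\in\pi_2(X_i)$ be the class swept out by $\ell_i$. Then in $\Gamma/\M_0$ we have
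\[
0=f=\varphi_{S_1}(w_1)+\varphi_{S_2}(w_2).
\]
Forgetting the other arc shows that $w_i$ maps to $w$ in $\pi_2(X)$. Now $X$ is obtained from $X_1$ by attaching a $3$--handle along $\partial b_2$. This sphere is null-homotopic in $M_1$: it can be moved across $S^2\times[0,1]$ to $\partial b_1$, which bounds a ball in $h_1$. So the inclusion $X_1\to M_1$ extends to a map $X\to M_1$, and the image of $w_1$ in $\pi_2(M_1)$ is $j_{1*}w$. The same reasoning applies to $w_2$, which proves~\eqref{E:Cable}.

Let $y\in\pi_1(V)$ be a meridian of $S_2$. It is trivial in $\pi_1(M_1)$, while its image in $\pi_1(M_2)$ is a meridian, and so normally generates. Given $g\in\pi_1(V)$ and $v\in\pi_2(V)$, apply~\eqref{E:Cable} to $w=gyv-gv$. Since $j_{1*}w=0$, we get
\[
\varphi_{S_2}(j_{2*}(gyv))=\varphi_{S_2}(j_{2*}(gv)).
\]
The map $j_2$ is surjective on $\pi_1$ and $\pi_2$. Indeed, $V$ contains the exterior of a larger tubular neighborhood of $S_2$, and circles and spheres in $M_2$ can be pushed off $C$ and into this exterior. Replacing $v$ by $g^{-1}v$, we conclude that $\varphi_{S_2}$ is invariant under every conjugate of the meridian. These conjugates generate $\pi_1(M_2)$.
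\end{proof}

\section{Calculating for twist-spun knots and connected sums}

It remains to prove Theorem~\ref{T:Examples}. We will show that $\M(S)\subset\M_0$ for each of the knots listed there, starting with the individual summands.

\begin{lemma}\label{L:Easy}
If $S$ has infinite cyclic group or is a Cappell--Shaneson knot, then $A(S)=B(S)=0$, and so $\M(S)\subset\M_0$.
\end{lemma}

\begin{proof}
The first case is immediate. For a Cappell--Shaneson knot~\cite{CappellShaneson}, $M_S$ is the mapping torus of a matrix $F\in SL_3(\Z)$ acting on $T^3$, with $\det(F-1)=\pm1$, and $C$ is the zero section. So $\pi_2(M_S)=0$ and $Z=\langle x\rangle\times\ker(F-1)=\langle x\rangle$.
\end{proof}

\begin{lemma}\label{L:TwistSpun}
If $S$ is the $n$--twist-spin of a prime classical knot $k$, then $\M(S)\subset\M_0$.
\end{lemma}

\begin{proof}
Let $G_k$ be the group of $k$, with meridian $x$ and longitude $\lambda$. By Zeeman~\cite{Zeeman}, $G$ is the quotient of $G_k$ obtained by making $x^n$ central, and for $n\neq0$ the manifold $M_S$ fibers over the circle with fiber the $|n|$--fold cyclic branched cover $\Sigma$ of $k$. For $n=\pm1$ the knot $S$ is trivial. In the other cases we first show that
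\begin{equation}\label{E:TwistSpun}
A(S)=0\qquad\text{and}\qquad Z=\langle x,\lambda\rangle .
\end{equation}

If $n=0$, then $G=G_k$ has $H_3(G)=0$, because the exterior of $k$ is aspherical. The centralizer of the meridian of a prime knot is the peripheral subgroup~\cite{Simon}.

Suppose that $|n|\geq2$. Since $k$ is prime, the equivariant sphere theorem gives $\pi_2(\Sigma)=0$; see~\cite{MeeksYau,Plotnick}. Thus $\pi_2(M_S)=0$, and the universal cover $\widetilde\Sigma$ is contractible or a homotopy sphere. The group $G/\langle x^n\rangle$ acts on $\widetilde\Sigma$ as the group of all lifts of deck transformations. Here $x$ is a rotation about a component $\tilde k$ of the preimage of $k$, and the stabilizer of $\tilde k$ is generated by $x$ and $\lambda$. Let $p$ be a prime dividing $n$. The fixed set of $x^{n/p}$ is a $1$--manifold containing $\tilde k$. It is connected by Smith theory~\cite{Bredon}, so it equals $\tilde k$. Any element commuting with $x$ therefore preserves $\tilde k$, and~\eqref{E:TwistSpun} follows.

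Now write $S^4=(B^3\times S^1)\cup(S^2\times D^2)$ as in the spinning construction, and let $R=S^2\times\{0\}$. This sphere is unknotted and meets $S$ transversely at the two poles, so $(R,S)$ is a twin with $\tau_{(R,S)}\in\M_0$. Up to powers of $x$, its circle $S^1_l$ is homotopic in $E_S$ to a loop which runs from pole to pole along $R$ and returns alongside the knotted arc in one page $B^3\times\{\mathrm{pt}\}$. This loop is a longitude of $k$, so $[l]$ generates $B(S)$. By Theorem~\ref{T:Main}(2) we have $\Psi_S=0$, and $\Phi_S=0$ by~\eqref{E:TwistSpun}.
\end{proof}

For a connected sum, $A(S)$ need not vanish even if it vanishes for both summands. To get around this we use the following fact, which can also be found in~\cite{BudneyGabai}.

\begin{lemma}\label{L:Ball}
Let $f$ be a diffeomorphism of $S^2\times D^2$ fixing a neighborhood of the boundary. Extending $f$ by the identity gives the same element of $\Gamma$ for all orientation preserving embeddings $S^2\times D^2\to S^4$.
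\end{lemma}

\begin{proof}
View $S^2\times D^2$ as the complement of a thick arc $h$ in $B^4$. As a diffeomorphism of $B^4$ fixing the boundary, $f$ is isotopic to some $f'$ supported in a small ball disjoint from $h$. Then $f'^{-1}f$ is obtained by pushing $h$ along a loop in $B^4$, and this loop is null-homotopic by Theorem~\ref{T:Dax}(a). So $f$ is isotopic to $f'$ within $S^2\times D^2$, relative to the boundary. Finally, any two orientation preserving embeddings of a ball in $S^4$ are isotopic.
\end{proof}

\begin{lemma}\label{L:Sum}
For any $2$--knots $S_1$ and $S_2$, we have $\M(S_1\#S_2)\subset\M(S_1)+\M(S_2)+\M_0$.
\end{lemma}

\begin{proof}
Let $S=S_1\#S_2$, and split $S^4$ into balls $D_1\cup D_2$ so that $S\cap D_i$ is the knotted disk corresponding to $S_i$. Let $N_i$ be the union of $D_i$ with a tubular neighborhood of $S$, slightly larger than the one used for surgery. It is a ball with a $2$--handle attached along a $0$--framed unknot, so $N_i\cong S^2\times D^2$. Replacing the other knotted disk by a trivial one gives a second embedding $N_i\to S^4$, which takes $S$ to $S_i$.

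Let $Y_i\subset M_S$ be the result of surgery on $S$ inside $N_i$. A loop of circles in $Y_i$ pushes to a diffeomorphism of $N_i$. Under the first embedding this gives the value of $\HH_S$ on the loop, and under the second it gives an element of $\M(S_i)$. These agree by Lemma~\ref{L:Ball}. It therefore suffices to show that the image of $\overline{\HH}_S$ is generated by the images of loops in $Y_1$ and in $Y_2$.

The manifold $Y_i$ is homotopy equivalent to $E_{S_i}$. Write $G_i=\pi_1(Y_i)$, so that $G=G_1*_{\langle x\rangle}G_2$ by van Kampen's theorem. By Mayer--Vietoris, $H_3(G_1)\oplus H_3(G_2)\to H_3(G)$ is surjective. The naturality of~\eqref{E:Hopf} then shows that $\pi_2(Y_1)$ and $\pi_2(Y_2)$ generate $\pi_2(M_S)_G$. By Proposition~\ref{P:Invariance}, their images generate the image of $\Phi_S$.

Next, suppose that a reduced word $g=g_1\cdots g_m$ in the amalgam commutes with $x$. Then $g_mxg_m^{-1}\in\langle x\rangle$, since otherwise $gxg^{-1}$ would be a reduced word outside $\langle x\rangle$. Abelianizing gives $g_mxg_m^{-1}=x$, and by induction every $g_j$ commutes with $x$. So $Z$ is generated by the centralizers of $x$ in $G_1$ and $G_2$. Each element of these lifts to $\pi_1(LY_i,C)$.

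By~\eqref{E:Loops}, the image of $\overline{\HH}_S$ is thus generated by the images of $\pi_1(LY_1,C)$ and $\pi_1(LY_2,C)$. All elements of these groups are represented by loops of embedded circles, by Theorem~\ref{T:Dax}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Examples}]
The $n$--twist-spin of a connected sum of classical knots is the connected sum of their $n$--twist-spins. So Lemmas~\ref{L:Easy}, \ref{L:TwistSpun} and~\ref{L:Sum} give $\M(S)\subset\M_0$ for every knot $S$ in the statement. The group $\M(S)$ contains $\tau_{(R,S)}$ by Lemma~\ref{L:Twin}, and hence also $\tau_{(S,R)}=-\tau_{(R,S)}$; see~\cite[Lemma~5]{GayHartman}. By Lemma~\ref{L:Symmetry} it contains every barbell having $S$ as either cuff. The last assertion holds because $\M_0$ has order at most two.
\end{proof}

\begin{remark}\label{R:Essential}
The group $A(S)$ can be nonzero, and its nonzero elements can be represented by embedded spheres. Let $S$ be the connected sum of two copies of the $2$--twist-spun trefoil, so that $M_S$ fibers with fiber $L(3,1)\#L(3,1)$. Then $H_3(G)\cong(\Z/3)^2$ and $A(S)\cong\Z/3$, generated by the sphere $S'$ which separates the two summands of a fiber. The loop of circles belonging to a barbell with cuffs $S$ and $S'$ is therefore not a product of graspers. It is Lemma~\ref{L:Sum} that places this barbell in $\M_0$.

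We mention this because Corollary~1.4 of~\cite{Graspers} expresses a barbell diffeomorphism in terms of graspers whenever one cuff is null-homotopic in the ambient manifold. Combined with Proposition~\ref{P:Graspers}, that statement would put every barbell in $S^4$ into $\M_0$. We have not been able to verify it when the cuff is essential in $M_S$, and we neither use it nor claim this consequence.
\end{remark}

\end{document}
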